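\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\EXP{{\mathbb{E}}}
\def\PROB{{\mathbb{P}}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cC{{\mathcal{C}}}
\def\cF{{\mathcal{F}}}
\def\cH{{\mathcal{H}}}
\def\cK{{\mathcal{K}}}
\def\cW{{\mathcal{W}}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\id{{\rm id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the limit shape theorem]
{A short proof of the limit shape theorem for periodic stochastic
dispersion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A curve carried by a periodic incompressible stochastic flow on the
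plane sweeps out a region which grows linearly in time. Dolgopyat,
Kaloshin and Koralov proved that this region, divided by the time,
converges almost surely to a non random convex set. We give a short
proof which uses no Lyapunov exponents, stable manifolds or central
limit theorem. It identifies the limit as the rotation set of the
flow, and it removes one of the nondegeneracy assumptions.
\end{abstract}
\maketitle

\section{introduction.}

Suppose that a patch of dye is released into a randomly stirred
incompressible fluid with no mean drift. The bulk of the patch
spreads diffusively \cite{DKK1}. Its extreme points move much faster:
for wide classes of flows the diameter of the patch grows linearly in
time, by the results of Cranston, Lisei, Scheutzow and Steinsaltz
(\cite{CSS1}, \cite{CSS2}, \cite{LS}, \cite{SS}). Our subject is the
shape of the region which the dye has touched.

Let $\ph_t$ be the stochastic flow on $\R^2$ defined by
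\begin{equation}\label{SF}
dx_t=\sum_{k=1}^d X_k(x_t)\circ d\theta_k(t)+X_0(x_t)\,dt .
\end{equation}
Here $\theta_1,\dots,\theta_d$ are independent standard Brownian
motions, and the fields $X_0,\dots,X_d$ are smooth, divergence free
and $\Z^2$-periodic. For $\Omega\subset\R^2$ put
\[
\Omega_t=\ph_t(\Omega),\qquad
\cW_t(\Omega)=\bigcup_{0\le s\le t}\Omega_s .
\]
By a {\it curve} we mean a non constant continuous map of a compact
interval into the plane, or its image. We shall prove the following
theorem of Dolgopyat, Kaloshin and Koralov \cite{DKK2}.

\begin{theorem}[The Shape Theorem]\label{main}
Let the vector fields satisfy Assumptions (A), (B), (D) and (E) of
Section \ref{asm}. Then there is a non random compact convex set
$\cB$, with the origin in its interior, which has the following
property. If $\Omega$ is bounded and contains a curve, and if
$0<\eps<1$, then with probability one
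\begin{equation}\label{shape}
(1-\eps)t\cB\subset\cW_t(\Omega)\subset(1+\eps)t\cB
\end{equation}
for all large $t$.
\end{theorem}

In \cite{DKK2} the set $\cB$ is defined through passage times of
curves. The tails of these times are estimated with a quantitative
central limit theorem for measures from \cite{DKK1}. The upper bound
is then obtained from transitivity of the stable lamination, from
fences made of curves and stable manifolds, and from a comparison of
point-to-point, point-to-line and line-to-line passage times. Both
halves rely on the positivity of a Lyapunov exponent. We know of no
other proof. Van Bargen \cite{vB} adapted the passage time approach to
planar isotropic Brownian flows with a positive exponent. Using their
invariance under time reversal, he obtained \eqref{shape} with
probability tending to one.

We start from a different definition of $\cB$. Its support function
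will be the maximal speed over {\it all} particles,
\[
h(u)=\lim_{n\to\infty}\frac1n\max_{x\in\R^2}\ip{u}{\ph_n(x)-x}.
\]
Thus $\cB$ is the almost sure analogue of the rotation set of
Misiurewicz and Ziemian \cite{MZ} (see \cite{FT} for a topological
study of rotation sets of random compositions). With this definition
the upper bound follows from subadditivity as soon as $h>0$. This is
done in Section \ref{ub}.

The real task is to show that every curve keeps up with the fastest
particles. The key is a deterministic observation, proved in Section
\ref{geo}: if one curve is wider and another is taller, then one of
the two contains a point whose displacement is maximal up to a
constant. Hence, among $N$ types of curves of decreasing width and
increasing height, at most one type can be slow, and so some type is
slow with probability at most $1/N$. But a curve soon develops pieces
of every type. In Section \ref{lb} we use this to steer the curve to a
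target at almost full speed, and one supermartingale gives the lower
bound.

Several ideas are borrowed. From \cite{DKK2} come the stretching of
curves along unbounded stream lines, the use of integer translates to
build a fence, and the treatment of sweeping as a separate local step.
Gaining speed by switching to the leading particle is the mechanism of
\cite{CSS1} and \cite{SS}, and \cite{SS} also uses it to chase a
target. The passage from half planes to a convex set is in the spirit
of Blackwell's approachability theorem \cite{Bl}, and our $N$ types
play a role similar to that of Schottky sets for random walks on
hyperbolic spaces (see \cite{Go}). No result of these papers is used
below.

\section{nondegeneracy assumptions.}\label{asm}

We keep the labels of \cite{DKK2}. Let $\T^2=\R^2/\Z^2$ and
\[
\Delta=\{(x,y)\in\R^2\times\R^2:\ x-y\in\Z^2\}.
\]

(A) ({\it one-point hypoellipticity}) The Lie algebra generated by
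$X_1,\dots,X_d$ spans $\R^2$ at every point.

(B) ({\it two-point hypoellipticity}) The Lie algebra generated by the
fields $(X_k(x),X_k(y))$, $1\le k\le d$, spans $\R^4$ at every point
outside $\Delta$.

(D) ({\it no drift}) $\int_{\T^2}X_k\,dx=0$ for $k=0,\dots,d$.

In \cite{DKK2} the condition on $X_0$ also contains the terms
$(X_k\cdot\nabla)X_k$. These have mean zero because ${\rm div}\,X_k=0$,
so the two versions are equivalent. By (D) we can write
$X_k=(-\partial_2H_k,\partial_1H_k)$ for a smooth function $H_k$ on
$\T^2$.

(E) ({\it Morse condition}) The critical points of $H_1$ are non
degenerate and lie on distinct levels.

In \cite{DKK2} condition (E) is imposed on all of $H_1,\dots,H_d$, and
there is a further Assumption (C), hypoellipticity on the unit tangent
bundle. We do not need it.

Let $\cH$ be the topological group of homeomorphisms of $\R^2$ which
commute with integer translations, with the uniform distance
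$\|f-g\|$. The process $\ph_t$ is continuous in $\cH$ and preserves
area. Put $\ph_{s,t}=\ph_t\circ\ph_s^{-1}$, and let $\cF_t$ be the
Brownian filtration. For a finite stopping time $\tau$, the process
$\ph_{\tau,\tau+t}$ is independent of $\cF_\tau$ and has the same law
as the process $\ph_t$ (see \cite{Ku}).

Apart from textbook probability and topology, we use three classical
theorems. We write $e^{tX}$ for the flow of a field $X$.

\smallskip
{\it H\"ormander's theorem} (\cite{Ho}, \cite{IK},
\cite[Section 2.3]{Nu}). Under (A), the one-point motion on $\T^2$ has
a transition density $p_t(x,y)$, $t>0$, which is smooth in $(x,y)$.
Under (B), the law of $(\ph_1(x),\ph_1(y))$ is absolutely continuous
for $(x,y)\notin\Delta$.

{\it Chow's theorem} \cite{Ch}. If the Lie algebra generated by a
family of complete vector fields spans every tangent space of a
connected manifold, then the group generated by their flows is
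transitive.

{\it The support theorem for flows} (\cite[Section 5.7]{Ku}; see also
\cite{DD}). Let $\ph^c_t$ be the flow of
$\dot x=X_0(x)+\sum_k c_k(t)X_k(x)$, where the controls $c_k$ are
piecewise constant. Then
$\PROB\{\max_{t\le1}\|\ph_t-\ph^c_t\|<\eta\}>0$ for every $\eta>0$.
\smallskip

Let $G$ be the set of maps $w\circ e^{X_0}$, where $w$ belongs to the
group generated by the maps $e^{tX_k}$, $t\in\R$, $1\le k\le d$.

\begin{lemma}\label{control}
(a) Any pair of points outside $\Delta$ is sent to any other such pair
by some element of $G$.

(b) Let $O_1,\dots,O_m\subset\cH$ be open neighborhoods of
$g_1,\dots,g_m\in G$. Then there are times $0<t_1<\dots<t_m=1$ such
that $\PROB\{\ph_{t_j}\in O_j\text{ for all }j\}>0$.

In particular, for $(x,y)\notin\Delta$ the law of
$(\ph_1(x),\ph_1(y))$ has full support in $\R^4$.
\end{lemma}

\begin{proof}
Part (a) is Chow's theorem on the connected invariant manifold
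$\R^4\setminus\Delta$. For (b) write $g_j=w_j\circ e^{X_0}$. Use the
zero control up to time $1-\delta$. In the remaining time run through
the maps $w_1,w_2w_1^{-1},\dots,w_mw_{m-1}^{-1}$ with controls of order
$1/\delta$. As $\delta\to0$, the effect of $X_0$ on this last interval
tends to zero uniformly. Now apply the support theorem.
\end{proof}

Assumption (E) enters only through the next lemma. Let $\pi_1,\pi_2$
be the coordinate projections, and put $S^T=e^{TX_1}$.

\begin{lemma}\label{shear}
After a change of coordinates from $SL_2(\Z)$, there are a constant
$c_0$ and nonempty open sets $U_+,U_-$ such that
$|\pi_2(S^Tx-x)|\le c_0$ for all $x$ and $T$, and
$\pi_1S^Tx\to\pm\infty$ as $T\to+\infty$, uniformly in $x\in U_\pm$.
\end{lemma}

\begin{proof}
Cut $\T^2$ along one level set of $H_1$ between each two consecutive
critical values. Each piece has at most one critical point, so it is a
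disc, an annulus or a pair of pants. If all the cutting circles
separated $\T^2$, these planar pieces would be glued along a tree and
would form a sphere. So some regular level $\{H_1=c\}$ contains a non
separating circle. Orient the circles of this level by $X_1$, and
choose coordinates in which this one has homology class $(1,0)$. The
others are disjoint from it, so their classes are $0$ or $\pm(1,0)$.
Together the circles bound $\{H_1\le c\}$, hence the class $(-1,0)$
occurs too.

The stream lines close to these two circles are closed, have the same
classes, and have bounded periods. This gives $U_\pm$. The lifts of the
first circle cut the plane into invariant strips of bounded height.
This gives $c_0$.
\end{proof}

Such a change of coordinates affects neither the assumptions nor the
theorem, and we make it once and for all.

\section{Upper bound.}\label{ub}

\subsection{An auxiliary estimate.}
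Let
\[
\xi_{s,t}=\max_{s\le r\le t}\|\ph_{s,r}-\id\|,\qquad \xi_t=\xi_{0,t}.
\]
Note that $\xi_{s,t}\le\xi_{s,r}+\xi_{r,t}$ for $s\le r\le t$.

\begin{lemma}\label{moments}
For all $a>0$ and integer $n\ge1$ we have
$\EXP e^{a\xi_n/n}\le\EXP e^{a\xi_1}<\infty$. Almost surely
$\limsup\xi_n/n\le\EXP\xi_1$ and $\xi_{n,n+1}/n\to0$.
\end{lemma}

\begin{proof}
Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time $t>\sigma_j$
at which $\xi_{\sigma_j,t}=1$ or $t=\sigma_j+1$. The increments of this
sequence are positive, independent and identically distributed, and
$\xi_{\sigma_j}\le j$. Thus for $\lambda>0$
\[
\PROB\{\xi_1>j\}\le\PROB\{\sigma_j<1\}\le
e^{\lambda}\left(\EXP e^{-\lambda\sigma_1}\right)^j .
\]
Since $\EXP e^{-\lambda\sigma_1}\to0$ as $\lambda\to\infty$, all
exponential moments of $\xi_1$ are finite. The rest follows from
$\xi_n\le\sum_{k<n}\xi_{k,k+1}$, the convexity of the exponential, and
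the law of large numbers.
\end{proof}

\subsection{Linear growth.}

\begin{lemma}\label{growth}
For every curve $\gamma$ and unit vector $u$, almost surely
\[
\liminf_{n\to\infty}\frac1n\max_{x\in\gamma_n}\ip{u}{x}>0 .
\]
In particular, using $u$ and $-u$, we have $\diam\gamma_n\to\infty$
almost surely.
\end{lemma}

\begin{proof}
We first check that the curve is not small all the time. Let $\rho_n$
be the distance on $\T^2$ between $\ph_n(x)$ and $\ph_n(y)$. If $(x,y)$
is uniform on $\T^2\times\T^2$ and independent of the flow, then
$\rho_n$ is a positive stationary sequence, because area is preserved.
By Birkhoff's theorem its averages almost surely have a positive limit.
So this is true for almost every fixed pair. By absolute continuity at
time one and the Markov property, it is true for every
$(x,y)\notin\Delta$. Take such a pair on $\gamma$. We get that, almost
surely, there is $\delta\in(0,1)$ for which
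\begin{equation}\label{often}
\{n:\ \diam\gamma_n\ge2\delta\}\quad
\text{has positive lower density.}
\end{equation}

Next we turn $\ip{u}{x}$ into a martingale by the usual corrector of
periodic homogenization. Let $P$ be the time one transition operator on
$\T^2$. The density $p_1$ is bounded away from zero on some open set
$U\times U'$, and $\int_Up_1(x,y)\,dy$ is continuous and, by Lemma
\ref{control}, positive. Hence $P^2$ satisfies Doeblin's condition. The
It\^o drift of \eqref{SF} has mean zero by (D), and area is preserved,
so the continuous periodic function $q(x)=\EXP\ip{u}{\ph_1(x)-x}$ has
mean zero. Therefore $\chi=\sum_{n\ge0}P^nq$ converges uniformly, and
\[
\psi(x)=\ip{u}{x}+\chi(x)\quad\text{satisfies}\quad
\EXP\psi(\ph_1(x))=\psi(x).
\]

Let $Z_n=\max_{\gamma_n}\psi$. If $x\in\gamma$ realizes $Z_0$, and $y$
is any point of $\gamma$, then
\[
\EXP Z_1-Z_0\ \ge\
\EXP\big(\psi(\ph_1(y))-\psi(\ph_1(x))\big)^+ .
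\]
The right hand side is continuous in $(x,y)$ and invariant under common
integer translations. By Lemma \ref{control} it is positive outside
$\Delta$. So for $0<\delta<1$ it has a positive minimum $c(\delta)$ on
the set $\{|x-y|=\delta\}$. If $\diam\gamma\ge2\delta$, we can choose
$y$ with $|x-y|=\delta$. By the Markov property, for all
$\delta\in(0,1)$,
\[
\EXP(Z_{n+1}-Z_n|\cF_n)\ge
c(\delta)\,1_{\{\diam\gamma_n\ge2\delta\}} .
\]
Since $|Z_{n+1}-Z_n|\le\xi_{n,n+1}+2\max|\chi|$, the martingale part of
$Z_n$ has increments bounded in $L^2$, and is almost surely $o(n)$. Now
\eqref{often} gives $\liminf Z_n/n>0$.
\end{proof}

\subsection{The rotation set.}
For $f\in\cH$ and $u\in\R^2$ let
\[
M(f,u)=\max_{x\in\R^2}\ip{u}{f(x)-x}.
\]
The maximum exists by periodicity, and
$M(f\circ g,u)\le M(f,u)+M(g,u)$. By Kingman's subadditive ergodic
theorem \cite{Ki} there is a finite non random $h(u)$ such that almost
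surely
\begin{equation}\label{king}
M(\ph_n,u)/n\to h(u).
\end{equation}
The left hand side is convex and positively homogeneous in $u$, with
Lipschitz constant at most $\xi_n/n$. By Lemma \ref{moments}, $h$ is
convex, positively homogeneous and Lipschitz, and almost surely
\eqref{king} holds uniformly in $|u|=1$. By Lemma \ref{growth},
\begin{equation}\label{pos}
\min_{|u|=1}h(u)>0 .
\end{equation}
Hence
\[
\cB=\{v\in\R^2:\ \ip{u}{v}\le h(u)\ \text{ for all }u\}
\]
is a compact convex set with the origin in its interior.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
By \eqref{king} and Lemma \ref{moments}, almost surely
\[
\ip{u}{\ph_s(x)}\le|x|+M(\ph_{[s]},u)+\xi_{[s],[s]+1}\le t\,h(u)+o(t)
\]
uniformly in $x\in\Omega$, $s\le t$ and $|u|=1$. By \eqref{pos} this is
at most $(1+\eps)t\,h(u)$ for large $t$.
\end{proof}

\section{Geometry of curves.}\label{geo}

The only topological fact needed from now on is that, for two curves
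$\alpha$ and $\beta$,
\begin{equation}\label{cross}
\pi_1\beta\subset\pi_1\alpha\ \text{ and }\
\pi_2\alpha\subset\pi_2\beta
\quad\Longrightarrow\quad\alpha\cap\beta\ne\emptyset .
\end{equation}
Indeed, both curves then lie in the rectangle
$\pi_1\alpha\times\pi_2\beta$. One joins its left and right sides, and
the other joins its top and bottom.

\subsection{Stretching and sweeping.}
As in \cite{DKK2}, a curve is {\it long} if its diameter is at least
one. We show that a piece of a long curve can be made tall, and then as
wide as we like. It is essential that $b'$ below does not depend on
$a$.

\begin{lemma}\label{stretch}
For every $b>0$ there is $b'=b'(b)$, and for every $a>0$ there are
$a'=a'(a,b)$ and $p=p(a,b)>0$, with the following property. If a long
curve $\gamma$ meets the disc $\{|x|\le b\}$, then with probability at
least $p$ the curve $\gamma_1$ has a subarc $\alpha$ such that
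\begin{equation}\label{box}
[-a,a]\subset\pi_1\alpha\subset[-a',a'],\qquad
[-b,b]\subset\pi_2\alpha\subset[-b',b'] .
\end{equation}
\end{lemma}

\begin{proof}
Shrink the sets $U_\pm$ of Lemma \ref{shear} to discs, and translate
them by integer vectors so that $\pm\pi_2>b+c_0+1$ on $U_\pm$. The
pairs $(x,y)$ with $|x|\le b$ and $|x-y|=1/2$ form a compact set
disjoint from $\Delta$. By Lemma \ref{control}(a) there are
$g_1,\dots,g_m\in G$ such that each of these pairs is sent into
$U_+\times U_-$ by some $g_j$. With maxima taken over all $j$ and
$|z|\le b+1$, put
\[
b'=\max|g_j(z)|+c_0+1 .
\]
Given $a$, choose $T$ so that $\pm\pi_1>a+1$ on $S^TU_\pm$, and put
\[
a'=\max|S^Tg_j(z)|+1,\qquad
p=\min_j\PROB\{\|\ph_1-S^Tg_j\|<1\}.
\]
Since $S^Tg_j\in G$, Lemma \ref{control}(b) gives $p>0$.

The curve $\gamma$ has a subarc $\alpha_0\subset\{|z|\le b+1\}$ whose
endpoints form one of our pairs. Take the corresponding $g_j$. If
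$\|\ph_1-S^Tg_j\|<1$, then $\alpha=\ph_1(\alpha_0)$ satisfies
\eqref{box}.
\end{proof}

Let $Q=[0,1]^2$. To sweep a point of $Q$, we make its preimage cross
the stretched arc.

\begin{lemma}\label{sweep}
For every $R>0$ there is $p_R>0$ such that
$\PROB\{Q\subset\cW_2(\gamma)\}\ge p_R$ for every long curve $\gamma$
which meets the disc $\{|x|\le R\}$.
\end{lemma}

\begin{proof}
Let $b=R$ and $b'=b'(b)$. By Lemma \ref{control}(a) and compactness
there are $g_1,\dots,g_m\in G$ such that for each $y\in Q$ one of the
numbers $\pi_2g_j^{-1}(y)$ exceeds $b'+1$ and another is less than
$-b'-1$. Consider the paths
\[
\beta_y(s)=\ph_{1,s}^{-1}(y),\qquad 1\le s\le2 .
\]
By Lemma \ref{control}(b), with positive probability
$\pi_2\beta_y\supset[-b',b']$ for all $y\in Q$. Since
$|\beta_y(s)-y|\le\xi_{1,2}<\infty$, there is a constant $a$ such that
the event
\[
\{\pi_1\beta_y\subset[-a,a]\ \text{ and }\
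\pi_2\beta_y\supset[-b',b']\ \text{ for all }y\in Q\}
\]
has positive probability. This event does not involve $\gamma$, and it
is independent of the event of Lemma \ref{stretch} for these $a$ and
$b$. If both occur, then every $\beta_y$ meets $\gamma_1$ by
\eqref{cross}. But $\beta_y(s)\in\gamma_1$ means that $y\in\gamma_s$.
\end{proof}

\subsection{A fence made of two curves.}
The {\it width} $\wid\alpha$ and the {\it height} $\hgt\alpha$ of a
curve are the lengths of $\pi_1\alpha$ and $\pi_2\alpha$. The next
lemma takes the place of stable manifolds.

\begin{lemma}\label{fence}
Let $\alpha$ and $\alpha'$ be curves with
$\wid\alpha\ge\wid\alpha'+2$ and $\hgt\alpha'\ge\hgt\alpha+2$. Then for
every $f\in\cH$ and every unit vector $u$
\[
\max_{x\in\alpha\cup\alpha'}\ip{u}{f(x)-x}\ \ge\
M(f,u)-\wid\alpha-\hgt\alpha .
\]
\end{lemma}

\begin{proof}
Let $z$ maximize the periodic function $\Phi(x)=\ip{u}{f(x)-x}$. The
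path $r\mapsto f^{-1}(f(z)+ru)$, $r\ge0$, starts at $z$ and is
unbounded. Stop it as soon as its height reaches $\hgt\alpha+1$ or its
width reaches $\wid\alpha'+1$, and call the result $\beta$. We have
$\diam\beta\le\wid\alpha+\hgt\alpha$, so at each point $x=\beta(r)$
\[
\Phi(x)=\Phi(z)+r+\ip{u}{z-x}\ge M(f,u)-\wid\alpha-\hgt\alpha .
\]
It remains to see that $\beta$ meets an integer translate of $\alpha$
or of $\alpha'$. Note that a closed interval of length $l+1$ contains
an integer translate of any interval of length at most $l$. If
$\hgt\beta=\hgt\alpha+1$, then, as $\wid\beta\le\wid\alpha-1$, we can
apply \eqref{cross} to $\beta$ and an integer translate of $\alpha$.
Otherwise $\wid\beta=\wid\alpha'+1$ and $\hgt\beta\le\hgt\alpha'-1$,
and the same argument, with the axes exchanged, applies to $\alpha'$.
\end{proof}

\section{Lower bound.}\label{lb}

Let $\Lambda_t(\gamma)$ be the event that $\gamma_k$ is long for all
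integers $0\le k\le t$. By Lemma \ref{growth} a curve is eventually
long forever. So it will be enough to make our estimates on
$\Lambda_t(\gamma)$, and we never need to know how fast a small curve
recovers.

\subsection{Full speed in probability.}
Put $K=\EXP\xi_1+1$. For $u\ne0$ and $0<\lambda<1$ consider the set of
velocities
\[
\cK_\lambda(u)=\{v\in\R^2:\ |v|\le K,\ \ip{u}{v}\ge\lambda h(u)\}.
\]

\begin{proposition}\label{speed}
For each $\lambda\in(0,1)$ there is a sequence $\delta_n\to0$ such that
for every curve $\gamma$, every $x\in\gamma$ and every $u\ne0$
\[
\PROB\big(\Lambda_n(\gamma)\cap
\{\gamma_n\text{ does not meet }x+n\cK_\lambda(u)\}\big)\le\delta_n .
\]
\end{proposition}

\begin{proof}
We may assume that $|u|=1$. Fix positive integers $N$ and $m$, and let
$n\ge m$. In the notation of Lemma \ref{stretch}, choose first the
heights and then, in the opposite order, the widths:
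\begin{align*}
b_1&=1,& b_i'&=b'(b_i),& b_{i+1}&=b_i'+1,\\
a_N&=1,& a_i'&=a'(a_i,b_i),& a_{i-1}&=a_i'+1 .
\end{align*}
For $1\le i\le N$ let $\cC_i$ be the class of curves with width in
$[2a_i,2a_i']$ and height in $[2b_i,2b_i']$. Put
$C=2\max_i(a_i'+b_i')$ and $p=\min_ip(a_i,b_i)$. These constants depend
only on $N$.

Let $\cA_i$ be the open set of those $f\in\cH$ for which some
$\alpha\in\cC_i$ is slow, in the sense that
\[
\max_{z\in\alpha}\ip{u}{f(z)-z}<M(f,u)-C .
\]
If $i<j$, then Lemma \ref{fence} applies to any $\alpha\in\cC_i$ and
$\alpha'\in\cC_j$. So the sets $\cA_1,\dots,\cA_N$ are disjoint, and we
can fix a non random $i=i(n,u)$ with $\PROB\{\ph_n\in\cA_i\}\le1/N$.

Let $\tau$ be the first integer $k\ge1$ such that $\gamma_k$ has a
subarc of class $\cC_i$ in the closed disc of radius $C$ around
$\ph_{k-1}(x)$. By Lemma \ref{stretch} and periodicity, if
$\gamma_{k-1}$ is long, then such a subarc exists with conditional
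probability at least $p$ given $\cF_{k-1}$. Hence
\[
\PROB\big(\Lambda_n(\gamma)\cap\{\tau>m\}\big)\le(1-p)^m .
\]
The map $f=\ph_{\tau\wedge m,\,(\tau\wedge m)+n}$ has the law of
$\ph_n$, so $\PROB\{f\in\cA_i\}\le1/N$.

Suppose that $\tau\le m$ and $f\notin\cA_i$. Then there is
$z\in\gamma_\tau$ with
\[
|z-x|\le C+\xi_m,\qquad \ip{u}{f(z)-z}\ge M(f,u)-C .
\]
The particle which is at $z$ at time $\tau$ is at $f(z)$ at time
$\tau+n$. Its position $w\in\gamma_n$ at time $n$ therefore satisfies
$|w-f(z)|\le\xi_{n,n+m}$. With $r=2C+\xi_m+\xi_{n,n+m}$ we obtain
\[
|w-x|\le\|f-\id\|+r,\qquad \ip{u}{w-x}\ge M(f,u)-r .
\]
The expectation of $r$ does not depend on $n$. By Lemma \ref{moments},
\eqref{king} and \eqref{pos}, the inequalities $\|f-\id\|+r\le Kn$ and
$M(f,u)-r\ge\lambda h(u)n$ hold with probability $1-o(1)$ as
$n\to\infty$, uniformly in $\gamma$, $x$ and $u$. They imply
$w\in x+n\cK_\lambda(u)$.

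The probability in the proposition is thus at most
$(1-p)^m+1/N+o(1)$. It remains to take $N$ large, then $m$, and then
$n$.
\end{proof}

\subsection{The almost sure bound.}
Fix $0<\eps<1/7$, and let $|z|_\cB=\inf\{t>0:z\in t\cB\}$. By
approximating this function on the unit circle, we find a function $F$,
positively homogeneous of degree one and smooth away from the origin,
such that
\[
(1+3\eps)|z|_\cB\le F(z)\le(1+4\eps)|z|_\cB .
\]
For $z\neq0$ we have $z/|z|_\cB\in\cB$, so Euler's identity gives
\begin{equation}\label{euler}
h(\nabla F(z))\ge\frac{\ip{\nabla F(z)}{z}}{|z|_\cB}
=\frac{F(z)}{|z|_\cB}\ge1+3\eps .
\end{equation}
Given a target $y\in\Z^2$, put
\[
V(\gamma)=\min_{x\in\gamma}F(y-x),\qquad
E_t=\Lambda_t(\gamma)\cap\{y+Q\not\subset\cW_t(\gamma)\}.
\]

\begin{proposition}\label{hit}
There are positive constants $c_1$ and $c_2$ such that for all curves
$\gamma$, all $y\in\Z^2$ and all $t\ge0$
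\[
\PROB(E_t)\le c_1\,e^{-c_2(t-V(\gamma))} .
\]
\end{proposition}

\begin{proof}
Let $D=1+(V(\gamma_n)-V(\gamma))/n$. We claim that there are an integer
$n\ge2$ and $\kappa>0$, independent of $\gamma$ and $y$, such that
\begin{equation}\label{step}
\EXP\big(e^{\kappa D}1_{E_n}\big)\le1 .
\end{equation}
This is enough. Indeed, on $E_{(k+1)n}$ the event $E_{kn}$ occurs, and
so does the event $E_n$ for the curve $\gamma_{kn}$ and the flow
restarted at time $kn$. Hence \eqref{step} shows that
$\exp\big(\kappa(k+V(\gamma_{kn})/n)\big)1_{E_{kn}}$ is a
supermartingale. Since $V\ge0$, we get
$\PROB(E_{kn})\le\exp\big(\kappa(V(\gamma)/n-k)\big)$, and we take
$k=[t/n]$.

To prove \eqref{step} we may assume that $\gamma$ is long, since
otherwise $E_n$ is empty. Let $x\in\gamma$ realize $V(\gamma)$, and put
$z=y-x$. If $L$ is the Lipschitz constant of $F$, then $D\le Y$, where
$Y=1+L\xi_n/n$. By Lemma \ref{moments}, $\EXP e^{2Y}$ is bounded in
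$n$. Take $\delta_n$ from Proposition \ref{speed} with
$\lambda=(1+2\eps)/(1+3\eps)$, and fix $n\ge2$ so large that
\begin{equation}\label{choice}
e^{-\eps}+\big(\delta_n\,\EXP e^{2Y}\big)^{1/2}\le1 .
\end{equation}
By \eqref{euler}, every $v\in\cK_\lambda(\nabla F(z))$ satisfies
$\ip{\nabla F(z)}{v}\ge1+2\eps$ and $|v|\le K$. The second derivatives
of $F$ are $O(1/|z|)$. So there is $R$, independent of $\gamma$ and
$y$, such that for all these $v$
\[
F(z-nv)\le F(z)-(1+\eps)n\qquad\text{whenever }|z|>R .
\]

Suppose that $|z|>R$. If $\gamma_n$ meets
$x+n\cK_\lambda(\nabla F(z))$, then $D\le-\eps$. By Proposition
\ref{speed}, the Cauchy--Schwarz inequality and \eqref{choice}, we get
\eqref{step} with $\kappa=1$. By Jensen's inequality it then holds for
all $\kappa\in(0,1]$.

Suppose that $|z|\le R$. By Lemma \ref{sweep} and periodicity, the
complement of $E_n$ has probability at least $p_R$. As $Y\ge0$, the
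left hand side of \eqref{step} is at most $\EXP e^{\kappa Y}-p_R$. This
is less than one for small $\kappa$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $\gamma$ be any curve. For an integer $t$ consider the $O(t^2)$
points $y\in\Z^2$ with $F(y)\le(1-\eps)t$. For each of them
$V(\gamma)\le(1-\eps)t+L\max_{x\in\gamma}|x|$, so
$\PROB(E_t)=O(e^{-c_2\eps t})$ uniformly in $y$. For large $t$ the
corresponding squares $y+Q$ cover $(1-6\eps)t\cB$, because
$F\le(1-2\eps)t$ on that set. By the Borel--Cantelli lemma, almost
surely on the event $\Lambda_\infty(\gamma)$,
\[
(1-6\eps)t\cB\subset\cW_t(\gamma)\quad\text{for all large integers }t .
\]

Now let $\gamma\subset\Omega$. By the Markov property, the last
statement holds, for each integer $k\ge0$, for the curve $\gamma_k$ and
the flow restarted at time $k$. By Lemma \ref{growth}, almost surely
there is $k$ such that $\gamma_j$ is long for all integers $j\ge k$.
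For this $k$ and all large real $t$,
\[
(1-7\eps)t\cB\subset(1-6\eps)([t]-k)\cB\subset\cW_t(\gamma)
\subset\cW_t(\Omega).
\]
Since $\eps\in(0,1/7)$ was arbitrary, the theorem is proved.
\end{proof}

\begin{thebibliography}{DKK2}

\bibitem[vB]{vB} H. van Bargen, {\it A weak limit shape theorem for
planar isotropic Brownian flows}, arXiv:1006.5851.

\bibitem[Bl]{Bl} D. Blackwell, {\it An analog of the minimax theorem
for vector payoffs}, Pacific J. Math. {\bf 6} (1956), 1--8.

\bibitem[Ch]{Ch} W.-L. Chow, {\it \"Uber Systeme von linearen
partiellen Differentialgleichungen erster Ordnung}, Math. Ann.
{\bf 117} (1939), 98--105.

\bibitem[CSS1]{CSS1} M. Cranston, M. Scheutzow and D. Steinsaltz,
{\it Linear expansion of isotropic Brownian flows}, Electron. Comm.
Probab. {\bf 4} (1999), 91--101.

\bibitem[CSS2]{CSS2} M. Cranston, M. Scheutzow and D. Steinsaltz,
{\it Linear bounds for stochastic dispersion}, Ann. Probab. {\bf 28}
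(2000), 1852--1869.

\bibitem[DD]{DD} S. Dereich and G. Dimitroff, {\it A support theorem
and a large deviation principle for Kunita flows}, Stoch. Dyn.
{\bf 12} (2012).

\bibitem[DKK1]{DKK1} D. Dolgopyat, V. Kaloshin and L. Koralov,
{\it Sample path properties of the stochastic flows}, Ann. Probab.
{\bf 32} (2004), 1--27.

\bibitem[DKK2]{DKK2} D. Dolgopyat, V. Kaloshin and L. Koralov,
{\it A limit shape theorem for periodic stochastic dispersion}, Comm.
Pure Appl. Math. {\bf 57} (2004), 1127--1158. We refer to the version
arXiv:math/0205033.

\bibitem[FT]{FT} C. Freijo and F. Tal, {\it Rotation sets for random
compositions of $\T^2$ homeomorphisms}, arXiv:2510.11989.

\bibitem[Go]{Go} S. Gou\"ezel, {\it Exponential bounds for random walks
on hyperbolic spaces without moment conditions}, Tunis. J. Math.
{\bf 4} (2022), 635--671.

\bibitem[Ho]{Ho} L. H\"ormander, {\it Hypoelliptic second order
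differential equations}, Acta Math. {\bf 119} (1967), 147--171.

\bibitem[IK]{IK} K. Ichihara and H. Kunita, {\it A classification of
the second order degenerate elliptic operators and its probabilistic
characterization}, Z. Wahrsch. Verw. Gebiete {\bf 30} (1974), 235--254.

\bibitem[Ki]{Ki} J. F. C. Kingman, {\it The ergodic theory of
subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B
{\bf 30} (1968), 499--510.

\bibitem[Ku]{Ku} H. Kunita, {\it Stochastic flows and stochastic
differential equations}, Cambridge University Press, 1990.

\bibitem[LS]{LS} H. Lisei and M. Scheutzow, {\it Linear bounds and
Gaussian tails in a stochastic dispersion model}, Stoch. Dyn. {\bf 1}
(2001), 389--403.

\bibitem[MZ]{MZ} M. Misiurewicz and K. Ziemian, {\it Rotation sets for
maps of tori}, J. London Math. Soc. (2) {\bf 40} (1989), 490--506.

\bibitem[Nu]{Nu} D. Nualart, {\it The Malliavin calculus and related
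topics}, 2nd ed., Springer, 2006.

\bibitem[SS]{SS} M. Scheutzow and D. Steinsaltz, {\it Chasing balls
through martingale fields}, Ann. Probab. {\bf 30} (2002), 2046--2080.

\end{thebibliography}
\end{document}
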